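\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Princ}{Princ}
\DeclareMathOperator{\Aut}{Aut}
\newcommand\ideal[1]{\mathord\downarrow #1}
\newcommand\filter[1]{\mathord\uparrow #1}
\newcommand\chn[1]{\mathsf C_{#1}}
\newcommand\inp{\mathfrak p}
\newcommand\inq{\mathfrak q}

\begin{document}
\title[Principal congruences beyond labeled chains]{Principal congruence representability beyond labeled chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $Q$ of a finite distributive lattice $D$ is representable if it corresponds to the set of principal congruences of a finite lattice $L$ under an isomorphism $\Con(L)\to D$. G.~Cz\'edli described the lattices $D$ all of whose candidate subsets are representable. For these lattices, he showed that $\Aut(L)$ can be prescribed and that representability agrees with G.~Gr\"atzer's chain-representability. We determine what remains true for a single subset of an arbitrary $D$. The automorphism group can always be prescribed. Chain-representability is not sufficient: it fails for a ten-element lattice and for a planar one. Among the lattices that do not have exactly two coatoms, we characterize those for which it is sufficient. Finally, deciding representability is NP-hard even if a representing chain is given.
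\end{abstract}

\subjclass[2020]{06B10}
\keywords{Distributive lattice, principal congruence, congruence lattice, chain-representability, automorphism group, NP-hardness}
\maketitle

\section{Introduction and results}
Every lattice and every group in this paper is finite. We write $J(L)$ for the ordered set of nonzero join-irreducible elements of a lattice $L$, and $\Con(L)$, $\Princ(L)$, and $\Aut(L)$ for its congruence lattice, set of principal congruences, and automorphism group. The $n$-element chain is $\chn n$. Throughout, $D$ is a distributive lattice with $|D|>1$.

\begin{definition}
A subset $Q$ of $D$ is \emph{representable} if there are a lattice $L$ and an isomorphism $\varphi\colon\Con(L)\to D$ with $\varphi(\Princ(L))=Q$. It is \emph{representable with arbitrary automorphism groups} if, for every group $G$, such an $L$ exists with $\Aut(L)\cong G$.
\end{definition}

A representable subset contains $J(D)\cup\{0,1\}$; subsets with this property are called \emph{candidates}. Problem 22.1 in Gr\"atzer~\cite{book} asks for a characterization of the representable subsets. The combinatorial condition that has been used to attack it comes from Gr\"atzer~\cite{Gunit}. We phrase it in terms of words instead of labeled chains.

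\begin{definition}
A \emph{factor} of a word over the alphabet $J(D)$ is a possibly empty string of consecutive letters. Its \emph{value} is the join of these letters in $D$. A word \emph{represents} $Q$ if it contains every letter and $Q$ is the set of values of its factors. If there is such a word, then $Q$ is \emph{chain-representable}. We call $D$ \emph{chain-determined} if all of its chain-representable subsets are representable.
\end{definition}

Gr\"atzer~\cite{Gunit} proved that representable subsets are chain-representable and that $D$ is chain-determined if $1\in J(D)$. Gr\"atzer and Lakser~\cite{GLprel,GLmin} settled the extreme cases $Q=D$ and $Q=J(D)\cup\{0,1\}$. By Cz\'edli~\cite{CzAlg,CzFull}, the following conditions on $D$ are equivalent: every candidate is representable; every candidate is representable with arbitrary automorphism groups; every candidate is chain-representable; $D$ is planar with at most one join-reducible coatom.

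In all these results, the representable subsets turn out to be the chain-representable ones. It is natural to ask whether Cz\'edli's first three conditions are equivalent for each candidate separately. Our main result answers this question.

\begin{theorem}[Main Theorem]\label{main}
Let $D$ be a finite distributive lattice with $|D|>1$.
\begin{enumerate}[\upshape(i)]
\item Every representable subset of $D$ is representable with arbitrary automorphism groups.
\item $D$ is chain-determined in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $D$ has exactly one coatom.
\item $D$ has a join-irreducible coatom $p$, and the filter $\filter q$ is a chain, where $q$ is the unique element of $J(D)\setminus\ideal p$.
\item $D$ has exactly three coatoms, and their meet is comparable with every element of $D$.
\end{enumerate}
\item $D$ is not chain-determined if it has at least three coatoms and \textup{(c)} fails, or if it has a filter isomorphic to $\chn4\times\chn4$.
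\end{enumerate}
\end{theorem}

Case (a) is Gr\"atzer's theorem. Parts (ii) and (iii) characterize the chain-determined lattices among those that do not have exactly two coatoms. A planar $D$ with at most one join-reducible coatom satisfies (a) or (b), see \cite[(3.1)]{CzFull}, and all its candidates are chain-representable by \cite{CzAlg}. So (i) and (ii) contain the sufficiency part of the main theorem of \cite{CzFull}, and extend it to non-planar lattices.

Every chain-representable subset is the set of principal congruences of a finite \emph{algebra}, see \cite{CzAlg}. Hence (iii) also shows that finite algebras represent more subsets than finite lattices do.

\begin{corollary}\label{ten}
The smallest distributive lattices that are not chain-determined have exactly ten elements.
\end{corollary}

Our second theorem shows that, unless $\mathrm P=\mathrm{NP}$, no condition that can be checked in polynomial time closes the gap between chain-representability and representability.

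\begin{theorem}\label{hard}
Given $D$, $Q$, and a word representing $Q$, it is NP-hard to decide whether $Q$ is representable. This holds even if $D$ is required to have a join-irreducible coatom and $J(D)$ is required to have width at most four.
\end{theorem}

We do not solve Problem 22.1 of \cite{book} in full. The chain-determined lattices with two coatoms are only partly described here, and we do not know whether representability is decidable, or whether it is NP-hard for planar $D$.

\subsection*{Outline}
Section~\ref{sG} recalls Gr\"atzer's theorem in the form we need. Section~\ref{sconf} introduces the obstruction behind all our negative results and proves Theorem~\ref{main}(iii). In Section~\ref{sstrip}, we build lattices by gluing and derive Theorem~\ref{main}(ii) and Corollary~\ref{ten}. Section~\ref{shard} combines the obstruction with the gluing to prove Theorem~\ref{hard}. Section~\ref{saut}, which is independent of the others, proves a stronger form of Theorem~\ref{main}(i).

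\section{Colorings and G.~Gr\"atzer's theorem}\label{sG}
Prime intervals will be called \emph{edges}. A \emph{path} is a chain $x_0\prec x_1\prec\dots\prec x_n$. For an interval $I$, let $\con(I)$ be the least congruence collapsing $I$.

Suppose that the edges of $L$ are labeled by elements of an ordered set $R$. An \emph{$r$-edge} is an edge with label $r$. The labeling $\lambda$ is \emph{sound} if
\[
\con(\inp)\geq\con(\inq)\quad\text{implies}\quad\lambda(\inp)\geq\lambda(\inq).
\]
It is a \emph{coloring by $R$} if, in addition, it is surjective and the converse implication holds. When $R\subseteq J(D)$, the \emph{value} of a path is the join of its labels in $D$. A coloring by $J(D)$ induces an isomorphism $\Con(L)\to D$ that sends $\con(x_0,x_n)$ to the value of any path from $x_0$ to $x_n$; see \cite[Lemma 4.1]{CzFull}. Therefore,
\begin{equation}\label{values}
\parbox{9.5cm}{$Q$ is representable if and only if it is the set of values of the paths of some lattice colored by $J(D)$.}
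\end{equation}

The maximal elements of $J(D)\cap\ideal\alpha$ are the \emph{components} of $\alpha\in D$. Since join-irreducible elements of $D$ are join-prime,
\begin{equation}\label{comp}
\text{a path of value $\alpha$ has an $r$-edge for each component $r$ of $\alpha$.}
\end{equation}

The following theorem is due to Gr\"atzer~\cite{Gunit}. Properties (A1) and (A2) were made explicit, with a second proof, in Cz\'edli~\cite[Theorem 2.1(iii)]{CzFull}.

\begin{theorem}\label{Gr}
Let $R\subseteq J(D)$ have a greatest element $p$. Let $w$ be a word over $R$ that ends with $p$ and contains every element of $R$ before its last position. Then there is a lattice $A$ colored by $R$ with the following properties.
\begin{enumerate}[\upshape({A}1)]
\item $A$ has a filter that is a chain and whose labels, read upwards, spell $w$.
\item Every edge that has exactly one end in this filter is a $p$-edge.
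\item Every path of $A$ has the same value as some factor of $w$.
\end{enumerate}
\end{theorem}

If $w=w'pu$ and $F$ is the filter of $A$ that spells $u$, then (A1) and (A2) give that
\begin{equation}\label{enter}
\text{every edge of $A$ with exactly one end in $F$ is a $p$-edge.}
\end{equation}

\section{Confined colors}\label{sconf}
The idea of this section is that two edges generating the same congruence are connected by perspectivities, and these perspectivities create principal congruences that a word does not see. Here an edge $\inp$ is labeled by $\con(\inp)$. Whenever $L$ represents $Q\subseteq D$, we identify $\Con(L)$ with $D$.

An edge $[a,b]$ is \emph{prime-perspective up} to an edge $[a',b']$ if $b\wedge a'=a$ and $b'\leq a'\vee b$; \emph{down} is defined dually. By Gr\"atzer's Prime-Projectivity Lemma~\cite{Gprime}, $\con(\inp)\geq\con(\inq)$ holds if and only if $\inq$ can be reached from $\inp$ by a sequence of prime-perspectivities. The labels decrease weakly along such a sequence.

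\begin{lemma}\label{conf}
Let $L$ be a lattice and let $r\in J(\Con(L))$.
\begin{enumerate}[\upshape(i)]
\item If two intervals $I$ and $I'$ intersect, then $\con(I)\vee\con(I')$ is principal.
\item If $r\prec r'$ in $J(\Con(L))$, then some interval $I$ with $\con(I)=r'$ contains an $r$-edge.
\item Let $r\leq\beta\in\Con(L)$. Assume that $r\vee c$ is non-principal for every $c\in J(\Con(L))$ with $c\nleq\beta$. Then all $r$-edges lie in a single $\beta$-block.
\end{enumerate}
\end{lemma}

\begin{proof}
The join in (i) is the least congruence collapsing $I\cup I'$, so it equals $\con(0_I\wedge 0_{I'},1_I\vee 1_{I'})$.

For (ii), take a sequence of prime-perspectivities from an $r'$-edge to an $r$-edge. Since $r\prec r'$, one of its steps goes from an $r'$-edge $[a,b]$ to an $r$-edge $[a',b']$. By duality, we can assume that it goes up. Then $I=[a',a'\vee b]$ is transposed to $[a,b]$ and contains $[a',b']$.

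For (iii), note that a sequence of prime-perspectivities between two $r$-edges consists of $r$-edges. So, by duality, it suffices to consider an $r$-edge $[a,b]$ that is prime-perspective up to an $r$-edge $[a',b']$. Let $[t,t']$ be an edge in $[a,a']$, with label $c$. Since $t\wedge b=a$, we have $\con(t,t\vee b)=r$. By (i), $r\vee c$ is principal, whence $c\leq\beta$. Thus $\beta$ collapses $[a,a']$. It also collapses the two edges, so they lie in the same block.
\end{proof}

\begin{lemma}\label{filt}
If $D$ is chain-determined, then so is each of its non-singleton filters.
\end{lemma}

\begin{proof}
The map $x\mapsto x\vee e$ identifies $J(D)\setminus\ideal e$ with $J(\filter e)$. Take a word representing $Q_1\subseteq\filter e$, and append all letters of $J(D)\cap\ideal e$ to it. The new word represents a set $Q\subseteq D$ with $\{\alpha\vee e:\alpha\in Q\}=Q_1$. If $L$ represents $Q$, then the quotient of $L$ by the congruence $e$ represents $Q_1$.
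\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
The coatoms of $D$ correspond to the maximal elements of $J(D)$, and the filters of $D$ correspond to the up-sets of $J(D)$. Suppose that there are exactly three coatoms and (c) fails. Then some non-maximal element of $J(D)$ is not below all three maximal ones. A maximal element $z$ with this property forms an up-set together with the three maximal elements. If there are at least four coatoms, then any four maximal elements form an up-set.

By Lemma~\ref{filt}, it therefore suffices to treat the following three cases. In each of them, we give a word and suppose, for a contradiction, that the set $Q$ it represents is represented by a lattice $L$.

\emph{Case 1: $J(D)=\{z,p,q,r\}$, where $p,q,r$ are maximal, $z<p$, and $z\nless q$.} Take the word $z\,p\,q\,r\,z$. Then $z\vee r\in Q$, but $z\vee q\notin Q$ and $p\vee r\notin Q$. By Lemma~\ref{conf}(iii), all $z$-edges lie in one $(p\vee r)$-block $U$. By Lemma~\ref{conf}(ii), some interval generating $p$ contains a $z$-edge. So does some interval generating $z\vee r$: use Lemma~\ref{conf}(ii) if $z<r$, and \eqref{comp} otherwise. Both intervals lie in $U$. Hence $\con(U)=p\vee r$ is principal, a contradiction.

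\emph{Case 2: $J(D)$ is the antichain $\{a,b,c,d\}$.} The word $a\,b\,c\,d\,a\,b$ represents $Q=D\setminus\{a\vee c,\ b\vee d\}$. By Lemma~\ref{conf}(iii), all $a$-edges lie in one block $U_a$ of $d\vee a\vee b$. Define $U_b$, $U_c$, and $U_d$ by cyclic symmetry.

An interval generating $a\vee b$ lies in $U_a\cap U_b$, so this intersection is a non-singleton $(a\vee b)$-block. The same holds for the other three consecutive pairs. A maximal chain of $L$ contains an $a$-edge and a $c$-edge with only $b$-edges and $d$-edges between them, whence $U_a\cap U_c\neq\emptyset$. Similarly, $U_b\cap U_d\neq\emptyset$.

Pairwise intersecting intervals of a lattice have a common element, namely the join of their bottoms. Let $x$ be a common element of our four blocks. The set of labels of the edges at $x$ meets each of $\{a,b\}$, $\{b,c\}$, $\{c,d\}$, and $\{d,a\}$. So it includes $\{a,c\}$ or $\{b,d\}$, contradicting Lemma~\ref{conf}(i).

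\emph{Case 3: $J(D)$ is the disjoint union of the chains $s_1<s_2<s_3$ and $t_1<t_2<t_3$.} The word $s_1t_1s_2t_3s_3t_2s_1$ represents
\[
Q=D\setminus\{s_1\vee t_3,\ s_2\vee t_2,\ s_3\vee t_1\}.
\]
By Lemma~\ref{conf}(iii), all $s_1$-edges lie in one $(s_3\vee t_2)$-block $U$, and all $t_1$-edges lie in one $(s_2\vee t_3)$-block $V$. By \eqref{comp}, $U$ contains an interval generating $s_1\vee t_2$, and $V$ contains one generating $s_2\vee t_1$. Both contain an interval generating $s_1\vee t_1$.

Thus $B=U\cap V$ is an $(s_2\vee t_2)$-block with $s_1\vee t_1\leq\con(B)<s_2\vee t_2$. By symmetry, let $\con(B)=s_i\vee t_1$. Then $B\neq U$, so some edge of $U$ has exactly one end in $B$. Its label is below $s_3\vee t_2$ but not below $s_2\vee t_2$, so it is $s_3$. By Lemma~\ref{conf}(i), $s_3\vee t_1$ is principal, a contradiction.
\end{proof}

\section{Gluing strips}\label{sstrip}
The constructions of this section elaborate on that of Cz\'edli~\cite[Section 3]{CzFull}, who attaches a row of small lattices to the filter in (A1).

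Let $L$ be the Hall--Dilworth gluing of an ideal $L_1$ and a filter $L_2$. Every edge of $L$ is an edge of $L_1$ or of $L_2$. The congruences of $L$ correspond to the pairs of congruences that agree on $L_1\cap L_2$. Hence the quasiordering $\con(\inp)\geq\con(\inq)$ on the edges of $L$ is generated by those of $L_1$ and $L_2$; compare \cite[Lemma 4.3]{CzFull}. In particular, gluing soundly labeled lattices along equally labeled edges gives a sound labeling.

A surjective sound labeling by $J(D)$ is a coloring as soon as
\begin{equation}\label{check}
\parbox{10cm}{equally labeled edges generate the same congruence, and for all $x\prec y$ in $J(D)$, the congruence generated by some $y$-edge collapses some $x$-edge.}
\end{equation}

Fix $p,v\in J(D)$. We use three kinds of \emph{cells}.
\begin{itemize}
\item A \emph{square over $x$} is $\{0,b,c,1\}\cong\chn2\times\chn2$. Its bottom $[0,b]$ and top $[c,1]$ have label $x$.
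\item A \emph{diamond over $v$} is a square over $v$ with a third atom, its \emph{eye}. Both edges at the eye have label $v$.
\item A \emph{pentagon over $px$}, where $x<p$ and $x<v$, consists of $0\prec a\prec b\prec1$ and $0\prec c\prec 1$. Its bottom $0\prec a\prec b$ spells $px$, and its top $[c,1]$ has label $p$.
\end{itemize}
In each cell, the \emph{left rung} $[0,c]$ and the \emph{right rung} $[b,1]$ have label $v$. These labelings are sound, and the two rungs generate the same congruence. A diamond is simple. In a pentagon, the congruence generated by a rung collapses the $x$-edge.

A \emph{$v$-strip over a word $u$} is obtained from a sequence of cells whose bottoms spell $u$ by gluing the right rung of each cell to the left rung of the next one. Unless we say otherwise, the cells are squares. The \emph{bottom row} of a strip is an ideal, its \emph{top row} is a filter, and both are chains. Their edges are called \emph{horizontal}. If a nontrivial path uses an eye, then replacing the eye by the element $c$ of its cell does not change the value. So eyes can be ignored when we compute values.

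\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Case (a) follows from Theorem~\ref{Gr}. Let $Q\subseteq D$ be represented by a word.

\emph{Case} (b). Replace each $q$ by $p$ in this word to obtain $w'$. The values of the factors of $w'$ form $Q\cap\ideal p$. Since $\filter q$ is a chain, every element of $D$ outside $\ideal p$ is $q$ or $q\vee s$ with $s\in J(D)\setminus\ideal q$.

Let $u$ consist of the pairs $px$ for all $x<q$ in $J(D)$, then the pairs $ps$ for all $s\in J(D)\setminus(\ideal q\cup\{p\})$ with $q\vee s\in Q$, and then a final $p$. Apply Theorem~\ref{Gr} to $R=J(D)\cap\ideal p$ and $w'pu$ to obtain $A$. Along the filter that spells $u$, glue to $A$ a $q$-strip with pentagons over the pairs $px$. The resulting lattice $L$ satisfies \eqref{check}, so it is colored by $J(D)$.

The values of the paths in $A$ form $Q\cap\ideal p$. A path with a $p$-edge has value $p$ or $1$. By \eqref{enter}, any other path lies in the strip. It has at most one horizontal edge, because each letter of $u$ other than $p$ stands between two letters $p$. So its value is $0$, a single letter, or $q\vee s$ for one of the selected $s$. All these values occur and belong to $Q$. Hence $L$ represents $Q$.

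\emph{Case} (c). Now $J(D)=P_0\cup\{p,q,r\}$, where each element of $P_0$ is below each of the maximal elements $p,q,r$. Delete the letters of $P_0$ from the word. At least two of the three pairs from $\{p,q,r\}$ then occur as neighbors. So we can choose the notation so that $p\vee q,\ p\vee r\in Q$.

Obtain $w'$ from the original word by replacing $q$ and $r$ by $p$. Let $u$ consist of two lists of the pairs $px$, $x\in P_0$, and a final $p$. Take $A$ for $R=P_0\cup\{p\}$ and $w'pu$, and glue on the following strips, one after the other.
\begin{enumerate}[\upshape(1)]
\item A $q$-strip over $u$ with pentagons over the first list. Let $u_1$ be the word of its top row.
\item Only if $q\vee r\notin Q$: a $p$-strip over $u_1$ whose last cell is a diamond.
\item An $r$-strip over $u_1$ with pentagons over the second list.
\end{enumerate}
Again \eqref{check} holds, and the values of the paths in $A$ form $Q\cap\ideal p$. The values of the paths with a $p$-edge are $p$, $p\vee q$, $p\vee r$, and $1$. Any other path lies in the strips and has at most one horizontal edge. Its value is $0$, a single letter, or $q\vee r$. The last one occurs exactly when strip (2) is absent. Thus $Q$ is representable.
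\end{proof}

\begin{proof}[Proof of Corollary~\ref{ten}]
The lattice in Case 1 of Section~\ref{sconf} has ten elements if $z<r$. Now let $|D|\leq 9$, and suppose that none of (a), (b), and (c) holds. The lattices in Cases 1 and 2 have at least ten elements, so $D$ has two coatoms.

If one of them, $p$, is join-irreducible, then $J(D)\setminus\ideal q$ contains incomparable elements $x,y<p$. The subposet $\{x,y,p,q\}$ has ten down-sets, which is impossible. So both coatoms are join-reducible. Then $J(D)$ contains two chains $s<p$ and $t<q$ with no further comparabilities, and $D\cong\chn3\times\chn3$.

A candidate $Q$ is determined by $X=Q\cap\{s\vee t,\ s\vee q,\ p\vee t\}$. If $Q$ is chain-representable, then $X\neq\{s\vee t\}$: extend a maximal factor of value $s\vee t$ by one letter.

Take $A$ from Theorem~\ref{Gr} for the word $spp$, and $B$ from its dual for $qqt$. Write $E_x$ for a two-element chain labeled by $x$. Let $A'$ be $A$ with an $s$-strip over $spp$ that has a diamond over $s$. The last rung of $A'$ is a filter labeled by $s$. Up to symmetry, the following list covers all cases.
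\begin{itemize}
\item $X=\emptyset$: glue $A$ and $B$ over one element.
\item $X=\{s\vee q\}$: glue $A\times E_q$ and $B$ over a $q$-edge.
\item $X=\{s\vee q,\ p\vee t\}$: glue $A\times E_q$ and $E_p\times B$ over $E_p\times E_q$.
\item $X=\{s\vee t,\ s\vee q\}$: glue $A'$ and $E_s\times B$ over an $s$-edge.
\item $|X|=3$: take $A\times B$.
\end{itemize}
In each case \eqref{check} holds and the elements of $X$ occur as values. By \eqref{enter}, a path from an $s$-edge of $A$ to the top edge of its chain contains a $p$-edge, and dually for $t$ and $q$ in $B$. This excludes the elements that are not in $X$.
\end{proof}

\section{Representability is NP-hard}\label{shard}
We reduce from monotone satisfiability, which is NP-complete; see \cite[Problem LO2]{GJ}. An instance consists of variables $v_1,\dots,v_n$ and nonempty sets $K_1,\dots,K_m$ of variables, each with a sign $\varepsilon(k)\in\{+,-\}$. It is \emph{satisfiable} if, under some assignment, every positive set contains a true variable and every negative set contains a false one.

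Start with the disjoint union of the three chains
\begin{gather*}
a_1<\dots<a_m<e,\qquad b<g,\\
z_1<f_1<z_2<f_2<\dots<z_n<f_n<c^+<f_{n+1}<c^-.
\end{gather*}
Add an element $p$ above all of them, and an element $q$ incomparable with everything. Let $D$ be the distributive lattice with this ordered set as $J(D)$. Its size is $O(mn)$, the element $p$ is a join-irreducible coatom, and $J(D)$ has width four. Put
\[
X=\{a_1,\dots,a_m,\ e,\ b,\ f_1,\dots,f_{n+1}\}.
\]
Concatenate the following words, with a letter $p$ between any two of them:
\begin{enumerate}[\upshape(W1)]
\item $a_k\,z_i\,b\,c^{\varepsilon(k)}$, for all $k$ and all $v_i\in K_k$;
\item $c^-g$ and $c^+e\,q\,e\,g$;
\item $x\,q\,e\,g$, \ $x\,e\,g$, and $x\,g$, for all $x\in X$;
\item all one-letter words.
\end{enumerate}
Let $Q$ be the set represented by this word. It consists of $1$ and the values of the factors of the listed words. The word, $D$, and $Q$ can be computed in polynomial time.

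Write $\alpha_k=a_k\vee b\vee c^{\varepsilon(k)}$ and $\omega=c^+\vee e\vee g\vee q$; these elements belong to $Q$. The list yields three facts.
\begin{enumerate}[\upshape(Q1)]
\item If $y\in\{z_1,\dots,z_n,c^+,c^-,g\}$, then $y\vee q\notin Q$. Indeed, an element of $Q$ above $q$ but not above $e$ is $q$ or $x\vee q$ with $x\in X$.
\item $Q$ is disjoint from the interval $[c^+\vee g,\ c^+\vee e\vee g]$. Indeed, $\omega$ is the only element of $Q$ that has both $c^+$ and $g$ as components.
\item The elements of $Q\cap\ideal{\alpha_k}$ that have $a_k$ as a component are $a_k$, $\alpha_k$, and the elements $a_k\vee z_i$ and $a_k\vee z_i\vee b$ with $v_i\in K_k$.
\end{enumerate}

Theorem~\ref{hard} follows from the next two lemmas.

\begin{lemma}
If $Q$ is representable, then the instance is satisfiable.
\end{lemma}

\begin{proof}
Let $L$ represent $Q$. By (Q1) and Lemma~\ref{conf}(iii), for each $y$ in (Q1), all $y$-edges lie in a single $p$-block $B(y)$. Since $c^-\vee g\in Q$, it follows from \eqref{comp} that $B(c^-)=B(g)$.

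A path of value $\omega$ has a $c^+$-edge and a $g$-edge. If $B(c^+)=B(g)$, then the shortest subpath containing both edges has a value between $c^+\vee g$ and $\omega\wedge p=c^+\vee e\vee g$. This contradicts (Q2). Hence $B(c^+)\neq B(c^-)$.

Fix $k$ and let $c=c^{\varepsilon(k)}$. A path of value $\alpha_k$ has an $a_k$-edge and a $c$-edge. So it has a subpath that contains an $a_k$-edge, contains no $c$-edge, and is adjacent to a $c$-edge. Let $\beta$ be the value of this subpath. Both $\beta$ and $\beta\vee c$ are among the elements in (Q3), and $\beta\neq\alpha_k$. Hence $\beta\vee c=\alpha_k$, which gives $b\leq\beta$. Therefore $\beta=a_k\vee z_i\vee b$ for some $v_i\in K_k$. By \eqref{comp}, the subpath has a $z_i$-edge. Since $\alpha_k\leq p$, we obtain $B(z_i)=B(c)$.

Thus, declaring $v_i$ true exactly when $B(z_i)=B(c^+)$ gives a satisfying assignment.
\end{proof}

\begin{lemma}
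If the instance is satisfiable, then $Q$ is representable.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Give $v_i$ the sign $+$ if it is true and the sign $-$ otherwise. Let
\begin{align*}
R^+&=X\cup\{p,c^+\}\cup\{z_i: v_i\text{ is true}\},\\
R^-&=X\cup\{p,c^-,g\}\cup\{z_i: v_i\text{ is false}\}.
\end{align*}
For each sign $\sigma$, let $w^\sigma$ be the concatenation of the following words, separated by letters $p$:
\begin{itemize}
\item the one-letter words over $R^\sigma$;
\item $a_kz_ib$, whenever $v_i\in K_k$ has sign $\sigma$;
\item $a_kz_ib\,c^\sigma$, whenever $v_i\in K_k$ and $K_k$ both have sign $\sigma$;
\item $c^-g$, if $\sigma$ is $-$.
\end{itemize}
Let $u=p\,x_1\,p\,x_2\cdots p\,x_s\,p$, where $x_1,\dots,x_s$ lists $X$. Take $A^+$ from Theorem~\ref{Gr} for $R^+$ and the word $w^+p\,c^+e\,u$. Take $A^-$ from the dual theorem for $R^-$ and the word $u\,g\,p\,w^-$, which is now spelled by an ideal.

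Form $L$ by gluing the following lattices, in this order:
\begin{enumerate}[\upshape(1)]
\item $A^+$;
\item a $q$-strip over $u$;
\item an $e$-strip over $u$, with a diamond over the letter $e$;
\item a $g$-strip over $ug$, with a diamond over the letter $g$;
\item $A^-$.
\end{enumerate}
The first three gluings are along chains spelling $u$. The last one is along the chain spelling $ug$.

The labeling of $L$ is sound. The rows of the strips link the $x$-edges of $A^+$ with those of $A^-$ for every $x\in X\cup\{p\}=R^+\cap R^-$. The diamonds link the $e$-rungs and the $g$-rungs with horizontal edges. Every covering pair of $J(D)$ lies within $R^+$ or within $R^-$. So \eqref{check} holds, and $L$ is colored by $J(D)$.

Every element of $Q$ is the value of a path. For (W1), the word $a_kz_ib$ is spelled in $A^+$ or $A^-$, according to the sign of $v_i$. The remaining values, $b\vee c^{\varepsilon(k)}$ and $\alpha_k$, occur because $K_k$ is satisfied. The word $c^-g$ is spelled in $A^-$. The word $c^+e\,q\,e\,g$ is spelled by two edges of $A^+$ and the three leftmost rungs. Each word in (W3) is spelled by a horizontal $x$-edge followed by rungs.

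Conversely, consider a path in $L$ that avoids the eyes. If it lies in $A^+$ or in $A^-$, then its value is in $Q$ by (A3). If it has a $p$-edge, then its value is $p$ or $1$. Otherwise, by \eqref{enter} and its dual, it lies in the union of the strips and the chain spelling $c^+e\,u$. Its rungs spell a factor of $q\,e\,g$. Its other edges spell a factor $y$ of $c^+e\,u\,g$ that does not contain $p$. There are three cases.
\begin{itemize}
\item If $y$ is empty or $y\in X$, then the value is that of a factor of a word in (W3).
\item If $y$ begins with $c^+$, then the path spells a prefix of $c^+e\,q\,e\,g$.
\item If $y=g$, then the path cannot use a $q$-rung without using an $e$-rung. So its value is $g$, $e\vee g$, or $q\vee e\vee g$.
\end{itemize}
In all cases the value is in $Q$, and \eqref{values} applies.
\end{proof}

\section{Prescribing the automorphism group}\label{saut}
The independence of $\Con(L)$ and $\Aut(L)$ is due to Baranski\u\i~\cite{Bar} and Urquhart~\cite{Urq}. Gr\"atzer and Schmidt~\cite{GS} obtained it by congruence-preserving extensions. The independence of $\Aut(L)$ and the abstract ordered set $\Princ(L)$ was proved by Cz\'edli~\cite{CzInd}; see also Gr\"atzer~\cite{GIII}. We use the familiar idea of inserting rigid simple lattices into edges, as in \cite{CzFull,GIII}. The new point is to do this in an arbitrary lattice without creating new principal congruences. The following theorem implies Theorem~\ref{main}(i).

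\begin{theorem}
Let $L$ be a lattice with $|L|>1$, and let $G$ be a group. Then $L$ has a finite extension $K$ such that $\Aut(K)\cong G$ and restriction is an isomorphism $\Con(K)\to\Con(L)$ that maps $\Princ(K)$ onto $\Princ(L)$.
\end{theorem}

\begin{proof}
\emph{The inserted lattices.} By Frucht~\cite{Fr}, every group is the automorphism group of a connected cubic graph. Subdividing all edges equally often, we get arbitrarily large connected graphs $(V,E)$ of minimum degree at least two with the same group.

Call the elements of $V\cup E$ \emph{points}, and call the triples $\{s,t,st\}$ with $st\in E$ \emph{lines}. The points and lines, together with $0$ and $1$, form an atomistic lattice $M$. The vertices are exactly the points that lie on more than one line, so $\Aut(M)$ is the group of the graph. A nonzero congruence of $M$ collapses $[0,a]$ for some point $a$. The ideal below a line is a diamond and the graph is connected, so $M$ is simple.

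For each $j\in J(L)$, choose such a lattice $M_j$. We require that their numbers of points be pairwise distinct, that one of them have automorphism group $G$, and that the others have trivial groups.

\emph{The lattice $K$.} Let $j_*$ be the lower cover of $j$, and let $r_j=\con(j_*,j)$. Choose $m_j$ maximal among the elements $x\in L$ with $j_*\leq x$ and $j\nleq x$. Put
\[
R_j=\{x\in L:(x\vee j)\wedge m_j=x\}.
\]
Then $j_*\in R_j$. Each $x\in R_j$ satisfies $j_*\leq x\leq m_j$, whence $x\wedge j=j_*$ and $\con(x,x\vee j)=r_j$.

Let $K$ consist of those $(x,z)\in L\times\prod_j M_j$ that satisfy, for every $j$,
\begin{equation}\label{defK}
z_j=1\iff j\leq x,\qquad\text{and}\qquad 0<z_j<1\ \Longrightarrow\ x\in R_j.
\end{equation}
Note that $z_j>0$ implies $j_*\leq x$. Suppose that $x\in R_j$ and that $y\in R_j$ or $j\leq y$. Then $(y\vee j)\wedge m_j\leq y$, so $x\wedge y\in R_j$. Hence $K$ is closed under componentwise meets. It has a top element, so it is a lattice.

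For $x\in L$, let $\widehat x$ be the unique $(x,z)\in K$ with all $z_j\in\{0,1\}$. We have $\widehat x\leq(y,w)$ if and only if $x\leq y$. Therefore $x\mapsto\widehat x$ is a lattice embedding.

The $j$-th coordinate maps the interval $[\widehat{j_*},\widehat j\,]$ isomorphically onto $M_j$. Let $e_a$ be the element of this interval that corresponds to a point $a$ of $M_j$. Then $e_a\leq(y,w)$ if and only if $a\leq w_j$. Since $w$ determines $y$, every element of $K$ is a join of elements $e_a$. Every element strictly below $e_a$ is below $\widehat{j_*}$. Thus the $e_a$ are exactly the join-irreducible elements of $K$.

\emph{Congruences.} In any finite lattice and for $s\leq t$, the congruence $\con(s,t)$ is the join of the $\con(e_*,e)$ over the join-irreducible $e$ with $e\leq t$ and $e\nleq s$. Since each $M_j$ is simple, we get for $(x,z)\leq(y,w)$ in $K$ that
\begin{equation}\label{conK}
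\con_K\bigl((x,z),(y,w)\bigr)=\bigvee\{\con_K(\widehat{j_*},\widehat j\,): z_j\neq w_j\}.
\end{equation}
So a congruence of $K$ is determined by its restriction to $L$.

We show that every $\alpha\in\Con(L)$ extends to $K$. Define $(x,z)\equiv(y,w)$ to mean that $(x,y)\in\alpha$ and $z_j=w_j$ for all $j$ with $r_j\nleq\alpha$. This equivalence is compatible with meets. Let $x^\alpha$ denote the top of the $\alpha$-block of $x$; the map $x\mapsto x^\alpha$ is monotone.

If $r_j\nleq\alpha$, then $j\leq x$ is equivalent to $j\leq x^\alpha$. This shows that $\equiv$ restricts to $\alpha$. It also gives $m_j^\alpha=m_j$, by the maximality of $m_j$. Hence, for $x\in R_j$, the element $(x^\alpha\vee j)\wedge m_j$ is above $x^\alpha$. It is congruent to $x$, so it equals $x^\alpha$. That is, $x^\alpha\in R_j$. On the other hand, if $r_j\leq\alpha$, then $j_*\leq x$ implies $j\leq x^\alpha$.

Define $\tau(x,z)=(x^\alpha,z')$ as follows. If $r_j\nleq\alpha$, let $z'_j=z_j$. If $r_j\leq\alpha$, let $z'_j=1$ when $j\leq x^\alpha$, and $z'_j=0$ otherwise. By the previous paragraph, $\tau$ is a closure operator on $K$, and its kernel is $\equiv$. The kernel of a closure operator is compatible with joins, so $\equiv$ is a congruence.

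Consequently, restriction is an isomorphism $\Con(K)\to\Con(L)$. It sends $\con_K(\widehat x,\widehat y)$ to $\con_L(x,y)$.

\emph{Principal congruences.} It remains to check that the restriction $\bigvee\{r_j:z_j\neq w_j\}$ of \eqref{conK} is principal. The indices with $z_j\neq w_j=1$ are those with $j\leq y$ and $j\nleq x$, and they contribute $\con_L(x,y)$. Let $T$ be the set of the remaining indices with $z_j\neq w_j$. For $j\in T$ we have $0<w_j<1$, so $y\in R_j$ and $r_j=\con_L(y,y\vee j)$. Hence the restriction is $\con_L(x,\ y\vee\bigvee T)$.

\emph{Automorphisms.} For distinct $e,e'\in J(K)$, let $N(e,e')$ be the set of join-irreducible elements that are below $e\vee e'$ but below neither $e$ nor $e'$. If $a$ and $a'$ are distinct points of the same $M_j$, then $|N(e_a,e_{a'})|=1$ exactly when they are collinear. In this case, $N(e_a,e_{a'})$ gives the third point of their line.

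Now let $a$ and $a'$ be points of different lattices $M_j$, and let $(y,w)=e_a\vee e_{a'}$. For each $i$, the $i$-th coordinates of $e_a$ and $e_{a'}$ are comparable. The larger one, $s_i$, is $0$, $1$, or a point. If $w_i\neq1$, then replacing $w_i$ by $s_i$ preserves \eqref{defK} and gives an upper bound of $e_a$ and $e_{a'}$; hence $w_i=s_i$. So either $w_i=s_i$, and $M_i$ contributes nothing to $N(e_a,e_{a'})$, or $s_i<w_i=1$, and it contributes at least two elements. Thus $|N(e_a,e_{a'})|\neq1$.

It follows that every automorphism of $K$ permutes the lines. Therefore it permutes the point sets of the $M_j$, which are the connected components of collinearity. These sets have distinct sizes, so the automorphism fixes each of them and induces an automorphism of each $M_j$. It is determined by these induced maps. Conversely, any family of automorphisms of the $M_j$ acts componentwise on $K$, by \eqref{defK}. Hence $\Aut(K)\cong\prod_j\Aut(M_j)\cong G$.
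\end{proof}

\end{document}
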